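\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{mathtools}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bs}{\boldsymbol{\Sigma}}
\newcommand{\bp}{\boldsymbol{\Pi}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MT}{\mathcal{M}_T}
\newcommand{\MTe}{\mathcal{M}_T^e}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\diam}{diam}

\title[Complexity of generic points without specification]
{Borel complexity of sets of generic points via density of ergodic measures}
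\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that specification can be removed from the known theorems on the Borel complexity of generic points. If a continuous map of a Polish space has more than one invariant probability measure and its ergodic measures are dense, then the generic points of every invariant measure form a $\bp^0_3$-complete set. In particular, every invariant measure has a generic point. For compact systems this is the best possible hypothesis on the simplex of invariant measures: every other nontrivial Choquet simplex arises from a minimal subshift in which some measure has no generic point. We also prove $\bp^0_3$-completeness for isolated ergodic measures of minimal systems that are not uniquely ergodic, and we construct a minimal subshift showing that isolation cannot be dropped. Applications include non-atomic hyperbolic measures of diffeomorphisms and normal numbers for piecewise expanding maps.
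\end{abstract}

\maketitle

\section{Introduction}

A point is \emph{generic} for an invariant measure $\mu$ if its orbit spends in each part of the phase space the proportion of time prescribed by $\mu$. Normal numbers are the classical example: a number is normal in base $r$ exactly when it is generic for Lebesgue measure under $x\mapsto rx \bmod 1$. The set $G_\mu$ of generic points is always a countable intersection of $F_\sigma$ sets, that is, a $\bp^0_3$ set. It is $\bp^0_3$-complete if it is not also a countable union of $G_\delta$ sets. In that case the three quantifiers in the definition of a limit cannot be traded for a simpler description.

Ki and Linton \cite{KL}, answering a question of Kechris, proved that the numbers normal in a given base form a $\bp^0_3$-complete set. Sharkovsky and Sivak \cite{SS} raised the corresponding problem for dynamical systems. Airey, Jackson, Kwietniak and Mance \cite{AJKM} showed that $G_\mu$ is $\bp^0_3$-complete for every invariant measure of a subshift which has at least two invariant measures and satisfies the \emph{right feeble specification property}. Deka, Jackson, Kwietniak and Mance \cite{DJKM} extended this to maps of Polish spaces with the \emph{strong approximate product structure}, another form of specification. They also found one minimal subshift, Oxtoby's, for which $G_\mu$ is $\bp^0_3$-complete for an ergodic $\mu$.

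Specification enters these theorems as a device for gluing orbit segments. The same device has long been used to prove two other facts: that ergodic measures are dense among invariant measures, and that every invariant measure has a generic point. See Sigmund \cite{Sigmund} and, for weaker gluing hypotheses, Gelfert and Kwietniak \cite{GK}. Our main result, Theorem~\ref{thm:main}, says that the first fact is all one needs. \emph{If ergodic measures are dense and there are at least two of them, then $G_\mu$ is $\bp^0_3$-complete for every invariant $\mu$.} No compactness, periodic points or tracing property is assumed, and it is enough to have density within a convex set of measures containing $\mu$. As far as we know, even the existence of generic points is new under this hypothesis. The theorem contains the main theorem of \cite{AJKM} and the result of \cite{DJKM} quoted above. The gluing is done by the maximal ergodic inequality: the typical orbits of an ergodic measure close to a mixture of two others already pass from one to the other in a controlled way.

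For compact systems the hypothesis says that the invariant measures form the Poulsen simplex \cite{LOS}. We prove that no other simplex has this effect (Theorem~\ref{thm:simplex} and Corollary~\ref{cor:iff}).

One may still hope that some other mechanism gives $\bp^0_3$-completeness for every ergodic measure of every minimal system which is not uniquely ergodic. We prove this when the measure is isolated among ergodic measures (Theorem~\ref{thm:isolated}). This settles the question for ergodic measures of all minimal systems with finitely many of them, Oxtoby's among others. In general the hope is false. Theorem~\ref{thm:example} gives a minimal subshift, not uniquely ergodic, in which no $G_\mu$ is $\bp^0_3$-complete.

In \S\ref{sec:voc} we fix notation. In \S\ref{sec:main} we prove the positive results and the converse for simplices. In \S\ref{sec:app} we recover the earlier theorems, give applications to smooth dynamics and to normal numbers, and construct the minimal counterexample.

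\section{Definitions and notation}\label{sec:voc}

We write $\N=\{1,2,\ldots\}$ and $\omega=\{0,1,\ldots\}$. The restriction of $\alpha\in\N^\N$ to $\{1,\ldots,k\}$ is $\alpha|k$.

\subsection{Borel hierarchy}
The $\bs^0_3$ sets are the countable unions of $G_\delta$ sets, and the $\bp^0_3$ sets are their complements. As in \cite{AJKM}, a set is \emph{$\bp^0_3$-hard} if it is not $\bs^0_3$, and \emph{$\bp^0_3$-complete} if it is in addition $\bp^0_3$. The complement of a $\bp^0_3$-complete set is \emph{$\bs^0_3$-complete}. The set
\[
\cC_3=\{\alpha\in\N^\N:\alpha(k)\to\infty\}
\]
is $\bp^0_3$-complete \cite[\S23.A]{Kechris}. Hence $B\subseteq X$ is $\bp^0_3$-hard whenever $\pi^{-1}(B)=\cC_3$ for a continuous $\pi\colon\N^\N\to X$. We take from \cite{AJKM} the idea of letting $\alpha(k)$ govern the size of the $k$-th excursion away from $\mu$.

\subsection{Invariant measures}
A \emph{Polish system} $(X,T)$ is a continuous map $T$ of a complete separable metric space $(X,\rho)$. The space $\M(X)$ of Borel probability measures carries the weak$^*$ topology. This topology is induced by the complete metric
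\[
D(\mu,\nu)=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\nu\Big| : f\colon X\to[0,1]\text{ is $1$-Lipschitz}\Big\},
\]
see \cite[Chapter 11]{Dudley}. We have $D\le1$, and for convex combinations
\begin{equation}\label{eq:convex}
D\Big(\sum t_i\mu_i,\sum t_i\nu_i\Big)\le\sum t_iD(\mu_i,\nu_i).
\end{equation}
For open $U$ the function $\mu\mapsto\mu(U)$ is lower semicontinuous. The segment joining $\mu$ and $\nu$ is denoted by $[\mu,\nu]$.

Let $\MT(X)$ and $\MTe(X)$ be the sets of invariant and of ergodic probability measures. By the ergodic decomposition, $\MT(X)$ is the closed convex hull of $\MTe(X)$. Put $A_nf=\frac1n\sum_{j<n}f\circ T^j$. The maximal ergodic inequality \cite[\S1.6]{Walters} states that for $\kappa\in\MT(X)$, a Borel set $F$ and $\delta>0$,
\begin{equation}\label{eq:max}
\kappa\big(\{x:\sup\nolimits_n A_n1_F(x)>\delta\}\big)\le\kappa(F)/\delta .
\end{equation}

\begin{defn}
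A \emph{Poulsen set} is a closed convex set $\cP\subseteq\MT(X)$, with at least two elements, such that $\cP\cap\MTe(X)$ is dense in $\cP$. An open set $U\subseteq X$ is \emph{charged by $\cP$} if $\lambda(U)>0$ for some $\lambda\in\cP$.
\end{defn}

\subsection{Generic and irregular points}
The empirical measure $\cE(x,n)=\frac1n\sum_{j<n}\delta_{T^jx}$ depends continuously on $x$, and
\begin{equation}\label{eq:shift}
D\big(\cE(T^ix,n),\cE(x,n)\big)\le i/n .
\end{equation}
Let $V(x)\subseteq\MT(X)$ be the set of limit points of $(\cE(x,n))_n$. The set of \emph{generic points} of $\mu$ is $G_\mu=\{x:\cE(x,n)\to\mu\}$. It has full measure if $\mu$ is ergodic. The \emph{quasi-regular set} is $Q(X)=\bigcup_\mu G_\mu$, and its complement $I(X)$ is the \emph{irregular set}. For a bounded continuous $\phi\colon X\to\R$, let $Q_\phi$ be the set of points at which $A_n\phi$ converges. Then $G_\mu\subseteq Q(X)\subseteq Q_\phi$. Writing out the definition of a limit, or the Cauchy condition, shows that all three sets are $\bp^0_3$.

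A \emph{subshift} is a nonempty closed subset of $\mathcal A^\omega$ mapped into itself by the shift $\sigma$, where $\mathcal A$ is finite or countable and discrete. For shift-invariant probability measures, weak$^*$ convergence is convergence on all cylinders $[w]$. For blocks $w$ and $u$, let $\fr(w,u)$ be the number of occurrences of $w$ in $u$ divided by the length $|u|$.

\section{Main results}\label{sec:main}

\subsection{Systems with dense ergodic measures}

\begin{thm}\label{thm:main}
Let $(X,T)$ be a Polish system, let $\cP$ be a Poulsen set, and let $\mu\in\cP$. Let $\phi$ be a bounded continuous function whose integral is not constant on $\cP$. If $G_\mu\subseteq B\subseteq Q_\phi$, then $B$ is $\bp^0_3$-hard, and so is $B\cap U$ for every open $U$ charged by $\cP$. Hence $G_\mu$, $Q(X)$ and $Q_\phi$ are $\bp^0_3$-complete, and $I(X)$ is $\bs^0_3$-complete.

In particular, if $\MTe(X)$ is dense in $\MT(X)$ and has at least two elements, then $G_\mu$ is $\bp^0_3$-complete for every $\mu\in\MT(X)$.
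\end{thm}

Fix $\cP$. Call $(\lambda,U,N)$ an \emph{$\eps$-state} if $\lambda\in\cP$ is ergodic, $U$ is open, $N\in\N$, and the set
\begin{equation}\label{eq:state}
A=\{x\in U: D(\cE(x,n),\lambda)<\eps\text{ for all }n\ge N\}
\end{equation}
has positive $\lambda$-measure. The next lemma takes the place of specification. It steers a state towards any prescribed measure, with control at every intermediate time.

\begin{lem}\label{lem:step}
Let $0<\eps\le1$, let $(\lambda,U,N)$ be an $\eps$-state, and let $\theta\in\cP$. There is an $\eps/2$-state $(\lambda',U',N')$ with
\[
D(\lambda',\theta)<\eps/2,\qquad N'>N,\qquad \overline{U'}\subseteq U,\qquad \diam U'\le\eps,
\]
such that every $x\in U'$ satisfies
\begin{equation}\label{eq:step}
D\big(\cE(x,n),[\lambda,\theta]\big)<\eps\quad(N\le n\le N'),\qquad D\big(\cE(x,N'),\lambda'\big)<\eps/2 .
\end{equation}
\end{lem}

\begin{proof}
Let $A$ be as in \eqref{eq:state}. Put $\delta=\eps/4$ and $a=\delta\lambda(A)/2>0$. Choose an ergodic $\eta\in\cP$ with $D(\eta,\theta)<\delta$, and let
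\[
\xi=\delta\lambda+(1-\delta)\eta\in\cP .
\]
By \eqref{eq:convex}, $D(\xi,\theta)<\eps/2$. The open set
\[
W=\{x: D(\cE(x,L),\lambda)<\delta\ \text{ or }\ D(\cE(x,L),\theta)<\delta\}
\]
has measure tending to $1$ as $L\to\infty$, both for $\lambda$ and for $\eta$. Fix $L$ with $\xi(W)>1-\delta a$, and then an integer $R\ge\max(N,L/\delta)$. The set
\[
O=\{x\in U: D(\cE(x,n),\lambda)<\eps\text{ for }N\le n\le R\}
\]
is open and contains $A$, so $\xi(O)\ge2a$. The conditions
\[
\kappa(O)>a,\qquad \kappa(W)>1-\delta a,\qquad D(\kappa,\theta)<\eps/2
\]
define an open set of measures $\kappa$ which contains $\xi$. They are therefore satisfied by some ergodic $\lambda'\in\cP$.

Let $E=\{x:\sup_nA_n1_{X\setminus W}(x)>\delta\}$. By \eqref{eq:max}, $\lambda'(E)<a$, so $\lambda'(O\setminus E)>0$. We claim that
\begin{equation}\label{eq:allscales}
D\big(\cE(x,n),[\lambda,\theta]\big)<\eps\qquad\text{for all }x\in O\setminus E\text{ and }n\ge N .
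\end{equation}
For $n\le R$ this holds because $x\in O$. For $n>R$ consider
\[
\zeta=\frac1n\sum_{j<n}\cE(T^jx,L)=\frac1L\sum_{i<L}\cE(T^ix,n).
\]
The second expression, with \eqref{eq:convex} and \eqref{eq:shift}, gives $D(\zeta,\cE(x,n))\le L/n\le\delta$. In the first expression, all but at most $\delta n$ of the terms are within $\delta$ of $\lambda$ or of $\theta$, because $x\notin E$. So $D(\zeta,[\lambda,\theta])\le2\delta$ by \eqref{eq:convex}. Since $3\delta<\eps$, this proves \eqref{eq:allscales}.

By the ergodic theorem there is $N'>N$ such that
\[
A'=\{x\in O\setminus E: D(\cE(x,n),\lambda')<\eps/2\text{ for all }n\ge N'\}
\]
has positive $\lambda'$-measure. The points of $U$ satisfying \eqref{eq:step} form an open set containing $A'$. Cover this open set by countably many open balls of diameter at most $\eps$ whose closures it contains. One of these balls meets $A'$ in a set of positive $\lambda'$-measure, and we take it as $U'$.
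\end{proof}

\begin{prop}\label{prop:path}
Let $U$ be an open set charged by $\cP$, and let a measure $\theta_s\in\cP$ be given for each nonempty finite sequence $s$ of positive integers. There is a continuous $\pi\colon\N^\N\to U$ with the following property. For each $\alpha$ there are $N_1<N_2<\cdots$ such that $x=\pi(\alpha)$ satisfies, for all $k\ge1$,
\begin{gather}
D\big(\cE(x,N_k),\theta_{\alpha|k}\big)<2^{1-k},\label{eq:path1}\\
D\big(\cE(x,n),[\theta_{\alpha|k},\theta_{\alpha|k+1}]\big)<2^{1-k}\qquad(N_k\le n\le N_{k+1}).\label{eq:path2}
\end{gather}
\end{prop}

\begin{proof}
By lower semicontinuity, some ergodic $\lambda_\emptyset\in\cP$ gives $U_\emptyset=U$ positive measure. For large $N_\emptyset$ the triple $(\lambda_\emptyset,U_\emptyset,N_\emptyset)$ is a $1$-state. Suppose that a $2^{-k}$-state $(\lambda_s,U_s,N_s)$ has been defined for a sequence $s$ of length $k$. For each one-term extension $s'$ of $s$, obtain $(\lambda_{s'},U_{s'},N_{s'})$ from Lemma~\ref{lem:step} with $\theta=\theta_{s'}$.

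By completeness, $\bigcap_kU_{\alpha|k}=\bigcap_k\overline{U_{\alpha|k}}$ consists of one point $\pi(\alpha)$. The map $\pi$ is continuous because $\diam U_{\alpha|k}\le2^{1-k}$ for $k\ge1$. Put $N_k=N_{\alpha|k}$. Since $D(\lambda_{\alpha|k},\theta_{\alpha|k})<2^{-k}$, both estimates follow from \eqref{eq:step} and \eqref{eq:convex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\nu\in\cP$ with $\int\phi\,d\nu\ne\int\phi\,d\mu$, and put
\begin{equation}\label{eq:muj}
\mu_j=\big(1-\tfrac1j\big)\mu+\tfrac1j\nu\qquad(j\in\N).
\end{equation}
Apply Proposition~\ref{prop:path} so that the sequence $(\theta_{\alpha|k})_k$ is $\mu,\mu_{\alpha(1)},\mu,\mu_{\alpha(2)},\ldots$.

If $\alpha\in\cC_3$, the segments in \eqref{eq:path2} shrink to $\mu$, so $\pi(\alpha)\in G_\mu$. If $\alpha\notin\cC_3$, then $\alpha$ takes some value $j$ infinitely often. By \eqref{eq:path1}, both $\mu$ and $\mu_j$ belong to $V(\pi(\alpha))$, so $\pi(\alpha)\notin Q_\phi$. Thus $\pi^{-1}(B\cap U)=\cC_3$. The set $U=X$ is allowed, and a suitable $\phi$ exists because $\cP$ has two elements. The remaining assertions follow.
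\end{proof}

The same proposition gives Sigmund's theorem on prescribed sets of limit measures, together with a lower bound on complexity. Under gluing hypotheses such results appear in \cite{Sigmund,GK,DJKM}.

\begin{thm}\label{thm:V}
Let $V$ be a nonempty closed connected subset of a Poulsen set $\cP$. The set $G(V)=\{x:V(x)=V\}$ meets every open set charged by $\cP$. If $V\neq\cP$, then $G(V)$ is $\bp^0_3$-hard, and it is $\bp^0_3$-complete when $X$ is compact.
\end{thm}

\begin{proof}
Fix $\mu\in V$ and a dense sequence in $V$. As $V$ is connected, for each $m$ there is a finite chain in $V$, with steps shorter than $1/m$, which starts and ends at $\mu$ and visits the first $m$ terms of the dense sequence. Apply Proposition~\ref{prop:path} with $(\theta_{\alpha|k})_k$ equal to the concatenation of these chains. By \eqref{eq:path1} and \eqref{eq:path2}, the resulting points lie in $G(V)$.

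Now let $\nu\in\cP\setminus V$. On a segment from a point of $V$ to $\nu$, take $\mu$ to be the last point in $V$. Then none of the measures \eqref{eq:muj} lies in $V$. Insert $\mu_{\alpha(m)}$ after the $m$-th chain. If $\alpha\in\cC_3$, we still have $V(\pi(\alpha))=V$. Otherwise $V(\pi(\alpha))$ contains some $\mu_j$. So $\pi^{-1}(G(V))=\cC_3$.

Finally, $V\subseteq V(x)$ is a $G_\delta$ condition on $x$. For compact $X$, the inclusion $V(x)\subseteq V$ means $D(\cE(x,n),V)\to0$, which is a $\bp^0_3$ condition.
\end{proof}

\subsection{Other simplices}

Downarowicz \cite{Downarowicz} proved that every metrizable Choquet simplex is the simplex of invariant measures of a minimal subshift. We need a realization with few generic points. Gelfert and Kwietniak \cite{GK} gave an example with two ergodic measures in which no other measure has a generic point. Our construction follows the usual route through inverse limits and perturbed matrices (compare \cite{GJ,CRL}), with the blocks arranged in long sorted runs.

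\begin{thm}\label{thm:simplex}
Let $K$ be a metrizable Choquet simplex with more than one point. There is a minimal subshift $X$ over a finite alphabet such that $\M_\sigma(X)$ is affinely homeomorphic to $K$, and every measure having a generic point lies in the closure of the set of ergodic measures.
\end{thm}

\begin{proof}
\emph{Matrices.} By a theorem of Lazar and Lindenstrauss \cite[Theorem 5.2 and its corollary]{LL}, $K$ is affinely homeomorphic to an inverse limit of finite-dimensional simplices with affine surjective bonding maps. (For finite-dimensional $K$ use identity maps.) So we may assume
\[
K=\{(p_n)_{n\ge1}: p_n\in\Delta_n,\ p_n=P_np_{n+1}\}.
\]
Here $\Delta_n$ is the set of probability vectors in $\R^{d_n}$, $d_n\ge2$, and $P_n$ is a matrix mapping $\Delta_{n+1}$ onto $\Delta_n$. Choose a matrix $R_n$ whose columns are pairwise distinct elements of $\Delta_n$ with positive rational entries, each within $2^{-n}$ of the corresponding column of $P_n$ in the $\ell^1$ norm. Let $K'$ be the inverse limit defined by the $R_n$.

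All these matrices have $\ell^1$ operator norm $1$. Hence for $p\in K$ the limits
\[
q_n=\lim_{m\to\infty}R_n\cdots R_{m-1}p_m
\]
exist uniformly in $p$, and $\|q_n-p_n\|_1\le2^{1-n}$. The map $p\mapsto q$ is an affine homeomorphism of $K$ onto $K'$, whose inverse is given by the same formula with $P$ in place of $R$. If $e_i$ is a vertex of $\Delta_n$, then $\{p\in K:p_n=e_i\}$ is a nonempty closed face, so it contains an extreme point. Therefore
\begin{equation}\label{eq:vertex}
\text{for all $n$ and $i\le d_n$ some extreme point $q$ of $K'$ has }\|q_n-e_i\|_1\le2^{1-n}.
\end{equation}

\emph{The subshift.} Choose integers $r_n$ such that all the numbers $a_n(i,j)=r_nR_n(i,j)$ are integers not smaller than $n^2$. Define \emph{$n$-words} $W_{n,1},\ldots,W_{n,d_n}$ over the alphabet $\{1,\ldots,d_1\}$ by
\[
W_{1,i}=i,\qquad W_{n+1,j}=W_{n,1}^{a_n(1,j)}W_{n,2}^{a_n(2,j)}\cdots W_{n,d_n}^{a_n(d_n,j)} .
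\]
All $n$-words have the same length $\ell_n$, and $\ell_{n+1}=r_n\ell_n\ge2\ell_n$. Let $X$ be the set of sequences each of whose blocks occurs in one of the words $W_{n,i}$. By compactness, $X$ is nonempty, and for every $n$ each $x\in X$ is a proper suffix of an $n$-word followed by a concatenation of $n$-words. Every $(n+1)$-word contains all $n$-words, so $X$ is minimal.

We check by induction that the $n$-words are distinct and that, in a concatenation of $n$-words, an $n$-word occurs only at positions divisible by $\ell_n$. This is clear for $n=1$. Assume it for $n$. The $(n+1)$-words are distinct because the columns of $R_n$ are. An occurrence of an $(n+1)$-word in a concatenation of $(n+1)$-words starts at a multiple of $\ell_n$. If it did not start at a multiple of $\ell_{n+1}$, it would contain $W_{n,d_n}W_{n,1}$ as two consecutive $n$-words. This is impossible, since the indices inside an $(n+1)$-word do not decrease.

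\emph{Invariant measures.} For a block $w$ and $p\in\Delta_n$ put $F_n(w,p)=\sum_ip(i)\fr(w,W_{n,i})$. If $u$ is a concatenation of $n$-words in proportions $p$, then
\begin{equation}\label{eq:freq}
|\fr(w,u)-F_n(w,p)|\le|w|/\ell_n .
\end{equation}
Applying this to the $(n+1)$-words, we see that for $q\in K'$ the limit $\Phi(q)([w])=\lim_nF_n(w,q_n)$ exists, and
\begin{equation}\label{eq:Phi}
|\Phi(q)([w])-F_n(w,q_n)|\le2|w|/\ell_n .
\end{equation}
As limits of averaged frequencies in longer and longer words, these numbers define a shift-invariant probability measure $\Phi(q)$ carried by $X$. The map $\Phi\colon K'\to\M_\sigma(X)$ is affine, and continuous by \eqref{eq:Phi}. The previous paragraph gives $\Phi(q)([W_{n,i}])=q_n(i)/\ell_n$, so $\Phi$ is injective.

Let $\mu$ be an ergodic measure on $X$, and fix $n$. Applying \eqref{eq:freq} along a generic point, we find $p\in\Delta_n$ with $|\mu([w])-F_n(w,p)|\le|w|/\ell_n$ for all $w$. By \eqref{eq:vertex} and convexity, some $q\in K'$ has $\|q_n-p\|_1\le2^{1-n}$. Then
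\[
|\mu([w])-\Phi(q)([w])|\le3|w|/\ell_n+2^{1-n}\qquad\text{for all }w .
\]
So the compact convex set $\Phi(K')$ contains every ergodic measure, and $\Phi$ is onto.

\emph{Generic points.} Let $x\in X$ and $n\in\N$. From the decomposition of $x$ into $(n+1)$-words, $x$ begins with $sW_{n,i}^cW_{n,i'}^{n^2}$ for some block $s$ with $|s|<\ell_n$, some $c\ge0$ and some indices $i,i'$. Put $u_n=sW_{n,i}^n$ if $c\ge n$, and $u_n=sW_{n,i}^cW_{n,i'}^{n^2}$ otherwise. In both cases $u_n$ is a prefix of $x$ which, apart from an initial fraction of at most $1/n$, is a power of one $n$-word. By \eqref{eq:vertex}, \eqref{eq:freq} and \eqref{eq:Phi}, there is an ergodic measure $\lambda_n$ with
\[
|\fr(w,u_n)-\lambda_n([w])|\le1/n+3|w|/\ell_n+2^{1-n}\qquad\text{for all }w .
\]
If $x\in G_\mu$, it follows that $\lambda_n\to\mu$.
\end{proof}

\begin{cor}\label{cor:iff}
For a metrizable Choquet simplex $K$ with more than one point, the following are equivalent.
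\begin{enumerate}[label=(\alph*)]
\item $K$ is the Poulsen simplex, that is, its extreme points are dense.
\item In every compact system with $\MT(X)$ affinely homeomorphic to $K$, the set $G_\mu$ is $\bp^0_3$-complete for every invariant $\mu$.
\item In every minimal subshift over a finite alphabet with $\M_\sigma(X)$ affinely homeomorphic to $K$, every invariant measure has a generic point.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} gives (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) is clear, and Theorem~\ref{thm:simplex} gives (c)$\Rightarrow$(a).
\end{proof}

\subsection{Isolated ergodic measures}

We now turn to measures which no other ergodic measures approximate.

\begin{thm}\label{thm:isolated}
Let $(X,T)$ be a compact system, and let $\mu$ be an ergodic measure with support $Y$. Suppose that $\mu$ is an isolated point of $\MTe(Y)$, and that it is not the only one. Then every $B$ with $G_\mu\subseteq B\subseteq Q(X)$ is $\bp^0_3$-hard. Hence $G_\mu$ and $Q(X)$ are $\bp^0_3$-complete.
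\end{thm}

Here ``not the only one'' means $\MTe(Y)\ne\{\mu\}$. As $Y$ is closed and invariant, we may assume $X=Y$. By Milman's theorem \cite[Chapter 1]{Phelps}, the extreme points of the closed convex hull of $\MTe(X)\setminus\{\mu\}$ lie in the closure of $\MTe(X)\setminus\{\mu\}$. So this hull does not contain $\mu$. By the Hahn--Banach theorem there is a continuous $f$ with $\int f\,d\mu=0$ and $\int f\,d\lambda\ge1$ for every other ergodic $\lambda$. The ergodic decomposition gives
\begin{equation}\label{eq:dominate}
\theta\ge\Big(1-\int f\,d\theta\Big)\mu\qquad\text{for all }\theta\in\MT(X).
\end{equation}
Put $S_n=\sum_{j<n}f\circ T^j$, $M=\max|f|$ and $C=2M+4$. By \eqref{eq:dominate}, $x\in G_\mu$ whenever $\limsup_nS_n(x)/n\le0$.

The next lemma produces a deviation of prescribed size without creating much larger ones. Its proof combines Riesz's rising sun argument with the counting argument of Pliss \cite{Pliss}.

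\begin{lem}\label{lem:pliss}
Let $0<\eps\le1/2$, let $U$ be open, and let $N\in\N$. Suppose that
\[
A=\{x\in U:S_n(x)<\eps n\text{ for all }n\ge N\}
\]
has positive $\mu$-measure. Then so does the set $A'$ of all $x\in U$ such that $S_n(x)<2C\eps n$ for all $n\ge N$ and $S_n(x)>\eps n/2$ for some $n\ge N$.
\end{lem}

\begin{proof}
Suppose $\mu(A')=0$, and choose $x\in G_\mu$ whose orbit avoids $A'$. This orbit is dense, since $\mu$ has full support. Call $k\in\omega$ a \emph{$c$-time} of a point $y$ if $S_n(T^ky)\le cn$ for all $n\ge0$.

\emph{Step 1.} The function $g(m)=S_m(x)-\eps m$ tends to $-\infty$, and $k$ is an $\eps$-time of $x$ exactly when $g(k)=\max_{m\ge k}g(m)$. So there are infinitely many $\eps$-times. If $a<b$ are consecutive ones, then $b$ is the first point at which $g$ attains its maximum on $[a+1,\infty)$. Hence $g(b)\ge g(a+1)\ge g(a)-M-1$.

The gaps $b-a$ are unbounded. Otherwise, for some $r$, every interval $[k,k+r]$ would contain an $\eps$-time. Then $S_n\le\eps n+rM$ would hold for all $n$ on the orbit of $x$, and so on all of $X$. This contradicts $\int f\,d\lambda\ge1$ for an ergodic $\lambda\ne\mu$. We obtain points $y_i$ on the orbit of $x$ and integers $\ell_i\to\infty$ with
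\begin{equation}\label{eq:gap}
S_n(y_i)\le\eps n\quad(n\ge0),\qquad S_{\ell_i}(y_i)\ge\eps\ell_i-M-1 .
\end{equation}

\emph{Step 2.} Put $m_i=\lfloor\ell_i/2\rfloor$, and consider $H(k)=\max_{m\ge k}(S_m(y_i)-C\eps m)$. By \eqref{eq:gap}, $H(0)=0$ and $H(m_i)\le-(C-1)\eps m_i$. If $k$ is not a $C\eps$-time of $y_i$, then $H(k)=H(k+1)$. If it is, then $H(k)-H(k+1)\le M+C\eps$. So the proportion of $C\eps$-times of $y_i$ in $[0,m_i)$ is at least
\[
p=\frac{(C-1)\eps}{M+C\eps}\ge\frac{2M+3}{2M+2}\,\eps>\eps .
\]

\emph{Step 3.} Passing to a subsequence, assume that $\cE(y_i,m_i)\to\theta$. By \eqref{eq:gap} and \eqref{eq:dominate}, $\theta\ge(1-\eps)\mu$. By ergodicity and $p>\eps$, there is $r$ with
\[
(1-\eps)\,\mu\Big(\bigcup_{j<r}T^{-j}A\Big)>1-p .
\]
Choose $R\ge N$ with $r(M+C\eps)<C\eps R$. The set
\[
O=\{z\in U:S_n(z)<\eps n\text{ for }N\le n\le R\}
\]
is open and contains $A$. So for large $i$ the measure $\cE(y_i,m_i)$ gives $\bigcup_{j<r}T^{-j}O$ mass greater than $1-p$. By Step~2 there are a $C\eps$-time $k<m_i$ of $y_i$ and some $j<r$ such that $z=T^{k+j}y_i\in O$. For $n>R$ we have
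\[
S_n(z)=S_{n+j}(T^ky_i)-S_j(T^ky_i)\le C\eps(n+r)+rM<2C\eps n .
\]
For $n=\ell_i-k-j\ge\ell_i/2-r$, the two inequalities \eqref{eq:gap} give
\[
S_n(z)=S_{\ell_i}(y_i)-S_{k+j}(y_i)\ge\eps n-M-1 .
\]
Thus $z\in A'$ when $i$ is large, contrary to the choice of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}]
For a sequence $s$ of length $k\ge1$ put $\eps_s=2^{-s(k)}$. We construct open sets $U_s$ and integers $N_s$ such that $(\eps_s,U_s,N_s)$ satisfies the hypothesis of Lemma~\ref{lem:pliss}. For $k=1$ take $U_s=X$ and $N_s$ large.

Given $s$ of length $k$, let $A'$ be the set provided by the lemma, and let $s'$ be a one-term extension of $s$. Every $x\in A'\cap G_\mu$ satisfies the following conditions for all sufficiently large $N'$:
\begin{enumerate}[label=(\roman*)]
\item $S_n(x)<2C\eps_sn$ for all $n\in[N_s,N']$;
\item $S_n(x)>\eps_sn/2$ for some $n\in[N_s,N']$;
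\item $|S_{N'}(x)|<N'/k$;
\item $S_n(x)<\eps_{s'}n$ for all $n\ge N'$.
\end{enumerate}
Fix $N_{s'}=N'>N_s$ for which they hold on a subset of $A'$ of positive measure. Conditions (i)--(iii) are open. So there is an open ball $U_{s'}$ of diameter at most $1/k$, with closure in $U_s$, on which (i)--(iii) hold everywhere and (iv) holds with positive measure.

Let $\pi(\alpha)$ be the point of $\bigcap_kU_{\alpha|k}$. The map $\pi$ is continuous. If $\alpha\in\cC_3$, then (i) gives $\limsup_nS_n(\pi(\alpha))/n\le0$, so $\pi(\alpha)\in G_\mu$. If $\alpha\notin\cC_3$, then (ii) and (iii) show that $S_n(\pi(\alpha))/n$ diverges, so $\pi(\alpha)\notin Q(X)$. Hence $\pi^{-1}(B)=\cC_3$.
\end{proof}

\section{Examples and applications}\label{sec:app}

\subsection{Specification properties}
For a block $w$ over an at most countable alphabet, let $\gamma_w$ be the ergodic measure on the orbit of the periodic point obtained by repeating $w$.

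\begin{lem}\label{lem:words}
If a set $\cG$ of nonempty blocks is closed under concatenation, then the closure of $\{\gamma_w:w\in\cG\}$ is convex.
\end{lem}

\begin{proof}
Let $u,v\in\cG$ and $0<t<1$. If $a,b\to\infty$ and $a|u|/(a|u|+b|v|)\to t$, then $\gamma_{u^av^b}\to t\gamma_u+(1-t)\gamma_v$.
\end{proof}

Right feeble specification \cite{AJKM} provides a nonempty set $\cG$ of blocks of a subshift $X$ which is closed under concatenation and has the following property. Given $\eps>0$, for $u\in\cG$ and every sufficiently long block $v$ of $X$ there is a block $usv'\in\cG$ with $|s|\le\eps|v|$ and $|v'|=|v|$, where $v'$ differs from $v$ in fewer than $\eps|v|$ places. Each $\gamma_w$ with $w\in\cG$ is carried by $X$. Fixing $u$ and letting $v$ run through the prefixes of a generic point, we see that every ergodic measure is a limit of such $\gamma_w$. By Lemma~\ref{lem:words} they are dense in $\M_\sigma(X)$.

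So Theorem~\ref{thm:main} implies the main theorem of \cite{AJKM}. That paper calls a point quasi-regular if all block frequencies exist. This version is covered by taking for $\phi$ the indicator of a cylinder whose measure is not constant on $\M_\sigma(X)$.

For general Polish systems, say that an orbit segment $(y,n)$ \emph{$\eps$-traces} the segments $(x_1,n_1),\ldots,(x_k,n_k)$ if there are times $0=t_1<\cdots<t_k=n-n_k$ such that:
\begin{itemize}
\item $0\le t_{j+1}-t_j-n_j\le\eps n_{j+1}$ for $j<k$;
\item for each $j$, we have $\rho(T^{t_j+i}y,T^ix_j)<\eps$ for all but at most $\eps n_j$ values of $i\in[0,n_j)$.
\end{itemize}
The strong approximate product structure of \cite{DJKM} is the hypothesis of the next proposition, with the extra demand that no errors occur in the first segment. For compact $X$ the proposition is due to Pfister and Sullivan \cite{PS}. We include a proof to cover the non-compact case.

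\begin{prop}\label{prop:aps}
Suppose that for each $\eps>0$ there is $N(\eps)$ such that every finite list of orbit segments of lengths at least $N(\eps)$ can be $\eps$-traced. Then $\MTe(X)$ is dense in $\MT(X)$.
\end{prop}

\begin{proof}
If $(y,n)$ $\eps$-traces a list, then $\cE(y,n)$ is within $3\eps$ of the average of the $\cE(x_j,n_j)$ weighted by length. Fix $\theta\in\MT(X)$ and $\eps>0$, and put $\eps_k=2^{-k}\eps$. Approximate $\theta$ by a convex combination of ergodic measures and trace long segments of their generic points. This gives $(y_1,n_1)$ with $n_1\ge N(\eps_1)$ and $D(\cE(y_1,n_1),\theta)<\eps$.

Inductively, let $(y_{k+1},n_{k+1})$ $\eps_k$-trace so many copies of $(y_k,n_k)$ that $n_{k+1}\ge\max(2n_k,N(\eps_{k+1}))$. The measures $\kappa_k=\cE(y_k,n_k)$ satisfy $D(\kappa_k,\kappa_{k+1})\le3\eps_k$. So they converge to an invariant measure $\kappa$ with $D(\kappa,\theta)<4\eps$.

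To see that $\kappa$ is ergodic, fix a $1$-Lipschitz $f\colon X\to[0,1]$ and an index $k$, and put $c=\int f\,d\kappa_k$. Let $j\ge k$. By induction on $j$, the sequence $(f(T^iy_j))_{i<n_j}$ differs on average by at most $3(\eps_k+\cdots+\eps_{j-1})\le6\eps_k$ from a sequence made of disjoint copies of $(f(T^iy_k))_{i<n_k}$ and of terms equal to $c$. In the latter sequence, any $L$ consecutive terms have mean within $2n_k/L$ of $c$. Hence
\[
\int|A_Lf-c|\,d\kappa_j\le6\eps_k+2n_k/L+L/n_j .
\]
Letting $j\to\infty$ and then $L\to\infty$, we find that $\lim_LA_Lf$ is within $6\eps_k$ of a constant in $L^1(\kappa)$. Since $k$ is arbitrary, this limit is constant almost everywhere. Such functions $f$ span a dense subspace of $L^1(\kappa)$, so $\kappa$ is ergodic.
\end{proof}

Theorem~\ref{thm:main} also applies wherever density of ergodic measures is already known and there is more than one invariant measure. Examples are compact systems with the approximate product property \cite{PS}, surjective compact systems with vague specification \cite{BJK}, the systems treated in \cite{GK}, and the minimal subshifts realizing the Poulsen simplex \cite{Downarowicz}.

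\subsection{Markov shifts and hyperbolic measures}
By a \emph{Markov shift} we mean the shift on the space of one-sided or two-sided infinite paths in a countable directed graph.

\begin{cor}\label{cor:markov}
Let $p$ be a continuous map from a Markov shift $\Sigma$ into a Polish system $(X,T)$, with $p\circ\sigma=T\circ p$. Let $\hat\mu$ be an ergodic measure on $\Sigma$. If $\mu=p_*\hat\mu$ is not carried by a periodic orbit, then $G_\mu$ is $\bp^0_3$-complete.
\end{cor}

\begin{proof}
Choose a vertex $a$ with $\hat\mu([a])>0$, and let $\cG$ be the set of loops at $a$. Cutting a generic point in $[a]$ at its returns to $a$ shows that $\hat\mu$ is a limit of measures $\gamma_w$ with $w\in\cG$. The map $p_*$ is continuous and affine. By Lemma~\ref{lem:words}, the closure of the set of periodic measures $\{p_*\gamma_w:w\in\cG\}$ is convex. It contains $\mu$, which is not periodic, so it is a Poulsen set.
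\end{proof}

Let $T$ be a $C^{1+\alpha}$ diffeomorphism of a closed manifold. Let $\mu$ be an ergodic measure which is \emph{hyperbolic}, meaning that its Lyapunov exponents are nonzero and take both signs. Sarig \cite{Sarig}, for surfaces, and Ben Ovadia \cite{BO}, in general, proved that $\mu$ is the image of an ergodic measure on a Markov shift under a continuous equivariant map.

\begin{cor}
For every non-atomic ergodic hyperbolic measure $\mu$ of a $C^{1+\alpha}$ diffeomorphism of a closed manifold, $G_\mu$ is $\bp^0_3$-complete.
\end{cor}

\subsection{Normal numbers for piecewise expanding maps}
Let $0=c_0<\cdots<c_d=1$. Suppose that $T\colon[0,1]\to[0,1]$ is $C^1$ on each $(c_{i-1},c_i)$, with $|T'|\ge\beta$ there for some $\beta>1$.

\begin{cor}
If $\mu$ is an ergodic measure of positive entropy for $T$, then the set $B$ of numbers whose orbits are equidistributed with respect to $\mu$ is $\bp^0_3$-complete.
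\end{cor}

\begin{proof}
Let $\Omega$ be the set of points whose orbits avoid all the $c_i$. Its complement is countable, so $\mu(\Omega)=1$. Since $T$ is continuous on $\Omega$, the set $B$ is $\bp^0_3$.

The itinerary map $\iota$ is a homeomorphism of $\Omega$ onto a dense subset of a subshift $X$. Its inverse extends to a continuous, at most two-to-one map $\psi\colon X\to[0,1]$ with $\psi^{-1}(\Omega)=\iota(\Omega)$. So $\psi^{-1}(B)$ differs by a countable set from $G_\nu$, where $\nu=\iota_*\mu$.

By Hofbauer's theorem \cite{Hofbauer} (see also \cite{Keller}), every ergodic measure of positive entropy on $X$ is the image of an ergodic measure on a Markov shift under a one-block map. By Corollary~\ref{cor:markov}, $G_\nu$ is not $\bs^0_3$. The class $\bs^0_3$ is stable under countable changes and continuous preimages, so $B$ is not $\bs^0_3$.
\end{proof}

This applies to the numeration systems given by $x\mapsto\pm\beta x+a\bmod1$, for all $\beta>1$ and all real $a$. An ergodic absolutely continuous measure of such a map has entropy $\log\beta$, so the corresponding normal numbers form a $\bp^0_3$-complete set.

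\subsection{Minimal systems}

\begin{cor}\label{cor:minimal}
Let $(X,T)$ be a compact minimal system which is not uniquely ergodic. If $\MTe(X)$ is finite, then $G_\mu$ is $\bp^0_3$-complete for every ergodic $\mu$. If $\MTe(X)$ is countable, then $G_\mu$ is $\bp^0_3$-complete for some ergodic $\mu$. In both cases $Q(X)$ is $\bp^0_3$-complete.
\end{cor}

\begin{proof}
Every invariant measure has full support. The space $\MTe(X)$ is Polish, so it has an isolated point if it is countable. Apply Theorem~\ref{thm:isolated}.
\end{proof}

Oxtoby's subshift has two ergodic measures, so this contains \cite[Theorem 35]{DJKM}. Minimal subshifts of linear block growth have finitely many ergodic measures \cite{Bosh}. Among them are the codings of Keane's minimal, non-uniquely ergodic interval exchanges \cite{Keane}.

Corollary~\ref{cor:minimal} fails without a hypothesis on $\MTe(X)$. The example below is a variant of Furstenberg's skew product \cite{Furstenberg}, with a transfer function given by a series of nonnegative terms. Convergence of such a series is only an $F_\sigma$ condition.

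\begin{thm}\label{thm:example}
There is a minimal subshift $X\subseteq\{0,1\}^\omega$, not uniquely ergodic, such that $Q(X)$ is $F_\sigma$. For every invariant $\mu$, the set $G_\mu$ is the intersection of an $F_\sigma$ set and a $G_\delta$ set, and so is not $\bp^0_3$-complete.
\end{thm}

\begin{proof}
\emph{A skew product.} Let $b_n=2^{n+2}$ and $p_n=b_1\cdots b_n$. Let $Z=\prod_{n\ge1}\{0,\ldots,b_n-1\}$ be the odometer, with Haar measure $m$. Put $h_n(z)=1/n$ if $z_n=1$, and $h_n(z)=0$ otherwise. Put
\[
H_N=\sum_{n\le N}h_n,\qquad H=\sum_{n\ge1}h_n .
\]
Since $\sum1/b_n=1/4$, the function $H$ is finite and rational almost everywhere, and $m(\{H=0\})\ge3/4$.

In the series $\psi(z)=\sum_n(h_n(z+1)-h_n(z))$, only the term with the least $n$ such that $z_n\neq b_n-1$ can be nonzero. So the series converges uniformly, and $\psi$ is continuous. On $Y=Z\times\R/\Z$ define $S(z,t)=(z+1,t+\psi(z))$.

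Fix $y=(z,t)$, and put $c_N=t-H_N(z)$. Adding an integer $k\in[0,p_N]$ to $z$ affects the digits beyond the $N$-th by at most one carry. Therefore
\begin{equation}\label{eq:orbit}
S^ky=\big(z+k,\ c_N+H_N(z+k)+\tau\big)\quad\text{with }|\tau|\le1/N\qquad(0\le k\le p_N).
\end{equation}

The map $S$ is minimal. Indeed, given $w\in Z$ and $N$, choose $N'$ with $\sum_{N<n\le N'}1/n\ge1$. For each $j\in[N,N']$ there is $k<p_{N'}$ such that the first $N'$ digits of $z+k$ are $w_1,\ldots,w_N$, then ones up to place $j$, then zeros. As $j$ varies, the values $H_{N'}(z+k)$ are $1/N$-dense modulo $1$. By \eqref{eq:orbit} with $N'$ in place of $N$, the orbit of $y$ is dense.

\emph{Empirical measures.} For $c\in\R/\Z$ let $\mu_c$ be the image of $m$ under $w\mapsto(w,c+H(w))$. It depends continuously on $c$. Let $p_{N-1}<L\le p_N$. In this paragraph $o(1)$ refers to $N\to\infty$, uniformly in $L$. By \eqref{eq:orbit}, for $k<L$ the point $S^ky$ is within $o(1)$ of $(z+k,c_N+H_{N-2}(z+k))$. Up to $o(1)$, this point is determined by the first $N-2$ digits of $z+k$. These digits run periodically through all $p_{N-2}$ possibilities, and $p_{N-2}/L=o(1)$. Since $H_{N-2}\to H$ almost everywhere, we obtain
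\[
D\big(\cE(y,L),\mu_{c_N}\big)=o(1).
\]
If $H(z)<\infty$, then $y$ is generic for $\mu_{t-H(z)}$. If $H(z)=\infty$, then $(c_N)$ winds around the circle infinitely often with steps tending to zero, so $V(y)=\{\mu_c:c\in\R/\Z\}$. In particular, every $\mu_c$ is invariant.

\emph{Coding.} Choose a continuous injection $u\colon Z\to[0,1/8]$, and let
\[
J=\{(z,t):t-u(z)\in[-1/4,1/4]+\Z\}.
\]
Since $H$ is rational almost everywhere, $u$ is injective and $m$ has no atoms, $\mu_c(\partial J)=0$ for every $c$. Considering the set $\{H=0\}$, we get $\mu_0(J)\ge3/4$ and $\mu_{1/2}(J)\le1/4$.

Consider the pairs $(y,x)\in Y\times\{0,1\}^\omega$ such that $x_k=1_J(S^ky)$ whenever $S^ky\notin\partial J$. They form a nonempty compact set invariant under $S\times\sigma$. Let $\tilde X$ be a minimal subset of it. Then $\tilde X$ projects onto $Y$, and its projection $X$ to $\{0,1\}^\omega$ is a minimal subshift.

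Let $(y,x)\in\tilde X$ with $y=(z,t)$. For a block $w=w_0\ldots w_{l-1}$, let $J_w$ be the set of $y'\in Y$ with $1_J(S^iy')=w_i$ for all $i<l$. The block $w$ occurs in $x$ at position $k$ exactly when $S^ky\in J_w$, unless $S^ky\in\bigcup_{i<l}S^{-i}\partial J$. The last set is closed, contains $\partial J_w$, and is null for every $\mu_c$. So along any sequence of times for which $\cE(y,L)\to\mu_c$, the frequency of $w$ in $x$ tends to $\mu_c(J_w)$.

It follows that $x\in Q(X)$ if $H(z)<\infty$. If $H(z)=\infty$, the frequency of the symbol $1$ in $x$ does not converge. Thus $X$ has irregular points and is not uniquely ergodic. Moreover, $Q(X)$ is the union over $n$ of the projections of the compact sets $\{((z,t),x)\in\tilde X:H(z)\le n\}$, so it is $F_\sigma$. Finally, $G_\mu=Q(X)\cap\{x:\mu\in V(x)\}$, and the second set is $G_\delta$.
\end{proof}

\section{Concluding remarks}

Corollary~\ref{cor:iff} determines exactly which simplices force all sets of generic points to be $\bp^0_3$-complete. It does not give a necessary condition for an individual measure in an individual system, as Theorem~\ref{thm:isolated} shows. The separate theorem of \cite{AJKM} on subshifts with a safe symbol is a further source of complete sets, and we do not claim to recover it.

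For an ergodic measure of a minimal, non-uniquely ergodic system we now have two sufficient conditions: membership in a Poulsen set, and isolation. By Theorem~\ref{thm:example}, some condition is needed. We leave open the problem of describing all pairs $(K,e)$, with $e$ an extreme point of a simplex $K$, for which $G_e$ is $\bp^0_3$-complete in every minimal realization of $K$.

\end{document}
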